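\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}

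\begin{document}

\title{Renormalisation of FitzHugh--Nagumo SPDEs\\
in three space dimensions by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Berglund and Kuehn on
local solutions of renormalised SPDE--ODE systems of FitzHugh--Nagumo type,
driven by space-time white noise in dimension $2$ or $3$. It covers every cubic
nonlinearity and any number of gating variables. The Wick square of the
stochastic convolution is written as a divergence and integrated by parts. After
this, one commutator bound and the classical product rule in H\"older spaces
suffice to control the solution. No result on singular SPDEs is used, and all
stochastic estimates are proved.
\end{abstract}

\noindent
{\small 2020 {\it Mathematics Subject Classification.} 60H17, 35K57 (primary),
60H15, 60H07 (secondary).}

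%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec_intro}

Models of excitable media often couple one diffusing quantity to several others
that do not diffuse. If the latter have linear kinetics and noise acts on the
former, one obtains a system
\begin{align}
\nonumber
\partial_t u &= \Delta u + F(u,v) + \xi\;,\\
\partial_t v &= uA_1 + A_2 v\;,
\label{eq:system}
\end{align}
for $u(t,x)\in\R$ and $v(t,x)\in\R^n$, with $A_1\in\R^n$ and
$A_2\in\R^{n\times n}$. We take $x$ in the torus $\T^d=(\R/\Z)^d$, $d\in\{2,3\}$,
$F$ is a cubic polynomial, and $\xi$ is space-time white noise. The
FitzHugh--Nagumo model of a nerve membrane~\cite{FitzHugh,Nagumo} is the best
known example. In these dimensions $u$ is only a distribution, so one has to
mollify $\xi$, add diverging counterterms to $F$, and show that the solutions
converge.

Without $v$, this is the dynamical $\Phi^4_d$ model. It was solved by Da Prato and
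Debussche~\cite{DPD} for $d=2$. For $d=3$ it was solved by Hairer with regularity
structures~\cite{Hairer}, and then by paracontrolled calculus~\cite{GIP,CC} and by
the renormalisation group~\cite{Kupiainen}. The most elementary treatment we know
is that of Jagannath and Perkowski~\cite{JP}, who use an exponential
transformation in the spirit of~\cite{HL} and also obtain global existence. They
consider initial conditions that are regular perturbations of the stationary
linear solution, and they start from a list of resonant products whose
convergence is quoted from~\cite{CC,MWX}.

The system~\eqref{eq:system} was solved by Berglund and Kuehn~\cite{BK}, who
extended Hairer's theory to accommodate the second equation, which does not
smooth in space. For $d=3$ they excluded the monomials $u^2v_i$. Their
corrigendum~\cite{BKc} repairs an error affecting nonlinear terms in $v$, by means
of a regularity structure with infinitely many new symbols and new multilevel
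Schauder estimates. It also removes the restriction on $u^2v_i$. We know of no
other proof for the system.

In this paper we prove these results, in the generality of~\cite{BKc}, by direct
estimates on the mollified equation. Let $Z_2$ be the Wick square of the
stochastic convolution. Once two explicit terms are subtracted from $u$, the
remainder $w$ solves a heat equation whose worst term is $bZ_2$, where $b$ is
affine in $w$ and $v$. We write $Z_2=\nabla\cdot H+h$, with $h$ constant in
space, so that
\begin{equation}
\label{eq:ibp}
bZ_2=\nabla\cdot(bH)+bh-H\cdot\nabla b\;.
\end{equation}
The field $H$ only just fails to be a function, and the product $bH$ is classical.
The difficulty is thus confined to $H\cdot\nabla w$. Now if $Y$ solves the heat
equation with source $Z_2$, then $R=\nabla w-b\nabla Y$ is, up to harmless terms,
a commutator, and therefore H\"older continuous. Hence
$H\cdot\nabla w=b\,H\cdot\nabla Y+H\cdot R$, where $H\cdot\nabla Y$ is explicit and
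$H\cdot R$ is classical. The gradient of $v$ is a time integral of the gradient of
$u$, so the same identity takes care of it. No modelled distributions,
paraproducts or changes of unknown by exponentials appear, and no fixed-point
problem has to be solved for the limiting equation.

Several ingredients have well-known precedents. Subtracting explicit terms goes
back to~\cite{DPD}. The relation $\nabla w=b\nabla Y+R$ is a pointwise form of
the controlled ansatz of~\cite{Gubinelli,GIP}, and commutators with the heat
semigroup play a central part in~\cite{GIP,OW}. Integration by parts against a
rough potential has been used, together with an exponential transformation, for
Anderson Hamiltonians~\cite{MvZ,MO}. Our Fourier bounds follow the method
of~\cite{CC,MWX}, and the use of Gaussian integration by parts to avoid expanding
a product into chaoses is borrowed from~\cite{FG}. From the literature we use only
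textbook facts on H\"older spaces and Wiener chaos, which are stated where needed.

Section~\ref{sec_res} states the results, and Section~\ref{sec_ref} rewrites the
equation by means of~\eqref{eq:ibp}. Section~\ref{sec_apriori} shows that the
solution is a locally Lipschitz function of finitely many explicit random fields,
and Section~\ref{sec_renorm} shows that these fields converge. The theorems are
deduced in Section~\ref{sec_proof}. Two deterministic lemmas are proved in the
appendices.

\medskip\noindent
\textbf{Notations:} For $\alpha\in\R$, $\cC^\alpha$ is the H\"older--Besov space
on the torus with norm
$\norm{f}_\alpha=\sup_{j\ge-1}2^{j\alpha}\norm{\Delta_jf}_\infty$, where the
$\Delta_j$ are Littlewood--Paley blocks and $\norm{\cdot}_\infty$ is the supremum
norm. The $L^2$-based Sobolev spaces are denoted by $\cH^\alpha$. We write $C_TE$,
$C^\theta_TE$ and $L^p_TE$ for the continuous, $\theta$-H\"older and
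$p$-integrable functions from $[0,T]$ to $E$. The symbol $\lesssim$ hides
constants that do not depend on $\eps$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Results}
\label{sec_res}

\subsection{The standard FitzHugh--Nagumo equation}

Let $\varrho$ be a smooth, compactly supported function on $\R^{d+1}$ with
integral $1$. Put $\varrho_\eps(t,x)=\eps^{-d-2}\varrho(t/\eps^2,x/\eps)$ and
$\xi^\eps=\varrho_\eps*\xi$ for $\eps\in(0,1]$. Let $G$ be the fundamental solution
of $\cL=\partial_t-\Delta+1$ on $\R\times\T^d$, and define
\begin{equation}
\label{eq:constants}
Z=G*\xi^\eps\;,\qquad
C_1(\eps)=\E\bigl[Z(0)^2\bigr]\;,\qquad
C_2(\eps)=2\int_{\R\times\T^3}G(z)\,\E\bigl[Z(0)Z(z)\bigr]^2\dd z\;,
\end{equation}
except that $C_2(\eps)=0$ if $d=2$. The renormalised FitzHugh--Nagumo equation is
\begin{align}
\nonumber
\partial_t u^\eps &= \Delta u^\eps+\bigl[1+3C_1(\eps)-9C_2(\eps)\bigr]u^\eps
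-(u^\eps)^3+v^\eps+\xi^\eps\;,\\
\partial_t v^\eps &= a_1u^\eps+a_2v^\eps\;,
\label{eq:fhn}
\end{align}
with $a_1,a_2\in\R$. We assume throughout that the initial condition satisfies
\begin{equation}
\label{eq:initial}
u_0\in\cC^\eta\ \text{ with }\eta>-\tfrac23\;,\qquad
v_0\in\cC^\gamma\ \text{ with }\gamma>1\;.
\end{equation}
Decreasing $\eta$ if necessary, we take $\eta<-\frac12$. For $d=3$, the limit does
not take values in any better space. For each $\eps$ there is a classical solution
on a maximal interval $[0,T^\eps_*)$, see Lemma~\ref{lem:smooth}.

\begin{definition}
\label{def:conv}
Let $(u,v)$ be a process defined up to a random time $T_*\in(0,\infty]$. For $L>0$
put $T_L=L\wedge\inf\{t:\norm{u(t)}_\eta\ge L\}$, and define $T^\eps_L$ likewise
from $u^\eps$. We say that $(u^\eps,v^\eps)$ \emph{converges locally in
probability} to $(u,v)$ if
\begin{enumerate}
\item almost surely, $T^\eps_L<T^\eps_*$ and $T_L<T_*$ for all $L$, and
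$T_L\uparrow T_*$ as $L\to\infty$;
\item for all $L,\delta>0$, with probability tending to $1$ as $\eps\to0$, both
processes are defined on $[0,T_L\vee T^\eps_L]$ and satisfy
$\norm{u^\eps(t)-u(t)}_\eta+\norm{v^\eps(t)-v(t)}_{1/8}\le\delta$ there.
\end{enumerate}
\end{definition}

In~\cite{BK}, solutions are stopped when the $\cC^\eta$-norm of the pair
$(u^\eps,v^\eps)$ reaches a cut-off. Using that norm, or any stronger one, can only
shorten the time interval, so Definition~\ref{def:conv} covers this notion of local
solution.

\begin{theorem}[Standard FitzHugh--Nagumo SPDE]
\label{thm:fhn}
Let $d\in\{2,3\}$ and assume~\eqref{eq:initial}. The solutions of~\eqref{eq:fhn}
converge locally in probability as $\eps\to0$, and the limit does not depend
on~$\varrho$.
\end{theorem}

\subsection{General cubic nonlinearities and vectorial gating variables}

Let now $F$ be any polynomial of degree at most $3$ on $\R\times\R^n$. Denote by
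$\beta_1$, $\gamma_1$ and $\gamma_2\in\R^n$ the coefficients of $u^2$, $u^3$ and
$u^2v$, so that $\frac12\partial_u^2F=\beta_1+3\gamma_1u+\gamma_2\cdot v$. The
renormalised system is
\begin{align}
\nonumber
\partial_t u^\eps &= \Delta u^\eps+F(u^\eps,v^\eps)
-\bigl[C_1(\eps)+3\gamma_1C_2(\eps)\bigr]
\bigl(\beta_1+3\gamma_1u^\eps+\gamma_2\cdot v^\eps\bigr)+\xi^\eps\;,\\
\partial_t v^\eps &= u^\eps A_1+A_2v^\eps\;.
\label{eq:renorm}
\end{align}
These are the counterterms of~\cite{BK,BKc}, with $G$ in place of the heat kernel.

\begin{theorem}[General cubic systems]
\label{thm:main}
Let $d\in\{2,3\}$ and $n\ge1$, and assume~\eqref{eq:initial}. The solutions
of~\eqref{eq:renorm} converge locally in probability as $\eps\to0$, and the limit
does not depend on~$\varrho$.
\end{theorem}

This contains Theorems~2.1, 2.2 and~2.3 of~\cite{BK}, as well as Theorem~2.1
of~\cite{BKc}. Like them, it says nothing about global existence.

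\begin{remark}
\label{rem:d2}
White noise on $\R\times\T^2$ is the average over $x_3$ of white noise on
$\R\times\T^3$. We therefore work on $\T^3$ from now on, and regard $d=2$ as the
case where nothing depends on $x_3$.~$\lozenge$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reformulation of the equation}
\label{sec_ref}

\subsection{The set-up}

We fix the parameters
\begin{equation}
\label{eq:param}
\sigma=-\eta\in\bigl(\tfrac12,\tfrac23\bigr)\;,\qquad
\kappa=\tfrac1{100}\min\{2\sigma-1,\,2-3\sigma,\,\gamma-1\}\le\tfrac1{500}\;,\qquad
p=2/\kappa\;.
\end{equation}
Let $S(t)=\e^{t(\Delta-1)}$. We use the following classical bounds,
see~\cite[Ch.~2]{BCD} and~\cite{GIP}:
\begin{align}
\label{eq:product}
\norm{ff'}_{\alpha}&\lesssim\norm{f}_\alpha\norm{f'}_\beta
&&\text{if $\alpha<0<\alpha+\beta$}\;,\\
\label{eq:algebra}
\norm{ff'}_\alpha&\lesssim\norm{f}_\alpha\norm{f'}_\infty+\norm{f}_\infty\norm{f'}_\alpha
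&&\text{if $\alpha>0$}\;,\\
\label{eq:heat}
\norm{S(t)f}_\beta&\lesssim t^{-(\beta-\alpha)/2}\norm{f}_\alpha
&&\text{if $\alpha\le\beta$}\;.
\end{align}
Moreover $\norm{\nabla f}_{\alpha-1}\lesssim\norm{f}_\alpha$, the map
$\alpha\mapsto\log\norm{f}_\alpha$ is convex, and
$\norm{f}_0\lesssim\norm{f}_\infty\lesssim\norm{f}_{-\sigma}^{1/2}\norm{f}_\sigma^{1/2}$.
For $\alpha\in(0,1)$, the norm $\norm{\cdot}_\alpha$ is equivalent to the usual
H\"older norm.

We drop the superscript $\eps$. The second equation in~\eqref{eq:renorm} is solved
by
\[
v(t)=\e^{tA_2}v_0+\cQ u(t)\;,\qquad
\cQ u(t)=\int_0^tQ(t-s)u(s)\dd s\;,\qquad Q(t)=\e^{tA_2}A_1\;.
\]
Since $\xi^\eps$ is smooth, the next lemma is routine. Its proof is in
Appendix~\ref{app_smooth}.

\begin{lemma}[Smooth noise]
\label{lem:smooth}
For fixed $\eps$, the system~\eqref{eq:renorm} has a unique maximal mild solution
such that $t^{\sigma/2}\norm{u(t)}_\infty$ is locally bounded on $[0,T^\eps_*)$. If
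$T^\eps_*<\infty$, then $\norm{u(t)}_\infty$ is unbounded as $t\uparrow T^\eps_*$.
For $0<\alpha<2$, $u$ is continuous from $(0,T^\eps_*)$ to $\cC^\alpha$, and
$\norm{u(t)}_\alpha=O(t^{-(\alpha+\sigma)/2})$ as $t\downarrow0$. Finally,
$\norm{u(t)}_{-\sigma}$ is continuous on $[0,T^\eps_*)$.
\end{lemma}

\subsection{Integration by parts}

Besides $Z$, we introduce the smooth random fields
\[
Z_2=Z^2-C_1\;,\qquad Z_3=Z^3-3C_1Z\;,\qquad Y=G*Z_2\;,\qquad X=G*Z_3\;,\qquad V=\cQ Z\;,
\]
and we write $Z_2=\nabla\cdot H+h$, where
\[
h(t)=\int_{\T^3}Z_2(t,x)\dd x\;,\qquad H=\nabla\Delta^{-1}(Z_2-h)\;.
\]
We define $w$ and $\tilde v$ by
\begin{equation}
\label{eq:ansatz}
u=Z+y\;,\qquad y=\gamma_1X+w\;,\qquad v=V+\tilde v\;.
\end{equation}
Thus $\tilde v=\psi+\cQ w$ with $\psi(t)=\e^{tA_2}v_0+\gamma_1\cQ X(t)$. Finally, put
$\widetilde F(u,v)=F(u,v)+u$ and
\begin{equation}
\label{eq:bR}
b=\beta_1+3\gamma_1y+\gamma_2\cdot v\;,\qquad R=\nabla w-b\nabla Y\;.
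\end{equation}
Taylor's formula reads
$\widetilde F(u,v)=\widetilde F(y,v)+Z\partial_u\widetilde F(y,v)+bZ^2+\gamma_1Z^3$,
and the counterterm in~\eqref{eq:renorm} is
$-(C_1+3\gamma_1C_2)(b+3\gamma_1Z)$. Therefore
\[
\cL w=\widetilde F(y,v)+Z\partial_u\widetilde F(y,v)+bZ_2-3\gamma_1C_2(b+3\gamma_1Z)\;.
\]
We apply~\eqref{eq:ibp} to $bZ_2$, and insert
\[
\nabla b=3\gamma_1^2\nabla X+3\gamma_1\nabla w
+\gamma_2\cdot(\nabla V+\nabla\psi+\cQ\nabla w)\;,\qquad
\nabla w=b\nabla Y+R\;.
\]
The constant $C_2$ is then absorbed by the first two of the four fields
\begin{equation}
\label{eq:B}
\begin{aligned}
B_X&=H\cdot\nabla X+3C_2Z\;,\qquad & B_Y&=H\cdot\nabla Y+C_2\;,\\
B_V&=H\cdot\nabla V\;, & B(t,s)&=H(t)\cdot\nabla Y(s)\;.
\end{aligned}
\end{equation}
Indeed, we obtain
\begin{equation}
\label{eq:w}
\cL w=\nabla\cdot(bH)+f\;,
\end{equation}
where
\begin{align}
\nonumber
f={}&\widetilde F(y,v)+Z\partial_u\widetilde F(y,v)+bh-3\gamma_1^2B_X
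-3\gamma_1\bigl(bB_Y+H\cdot R\bigr)\\
&-\gamma_2\cdot\Bigl(B_V+H\cdot\nabla\psi
+\int_0^tQ(t-s)\bigl[b(s)B(t,s)+H(t)\cdot R(s)\bigr]\dd s\Bigr)\;.
\label{eq:f}
\end{align}
The term $Z\partial_u\widetilde F(y,v)$ is a linear combination of products
$ZP(X,V)\,P'(w,\tilde v)$, where $P$ and $P'$ are monomials of degree at most $2$.

\begin{definition}
\label{def:data}
The \emph{data} $\X=\X^\eps$ are the following fields, where $P$ runs over the
monomials of degree at most $2$. We denote by $\norm{\X}_T$ the sum of their norms
in the indicated spaces:
\begin{gather}
\label{eq:data1}
Z\in C_T\cC^{-1/2-\kappa}\;,\qquad Y\in C_T\cC^{1-\kappa}\;,\qquad
X,V\in C^{1/8}_T\cC^{1/8}\;,\qquad \psi\in C^{1/8}_T\cC^{1+2\kappa}\;,\\
\label{eq:data2}
h,H,B_Y\in L^p_T\cC^{-\kappa}\;,\qquad
B_X,B_V,ZP(X,V)\in L^p_T\cC^{-1/2-\kappa}\;,\qquad
B\in L^p([0,T]^2,\cC^{-\kappa})\;.
\end{gather}
\end{definition}

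%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A priori estimates}
\label{sec_apriori}

This section is deterministic. Let $\cK_r$ be the operator
$\nabla S(r)\nabla\cdot{}$, acting on vector fields. By~\eqref{eq:heat}, its norm
from $\cC^{-\kappa}$ to $\cC^{2\kappa}$ is $O(r^{-1-3\kappa/2})$, which is not
integrable at $r=0$. Its commutator with a H\"older function does better.

\begin{lemma}[Commutator]
\label{lem:comm}
For $r\in(0,1]$, any $b\in\cC^{1/8}$ and any smooth vector field $H$,
\[
\norm{\cK_r(bH)-b\,\cK_rH}_{2\kappa}\lesssim r^{-19/20}\norm{b}_{1/8}\norm{H}_{-\kappa}\;.
\]
\end{lemma}

The proof is in Appendix~\ref{app_comm}. The main estimate is the following.

\begin{prop}[Stability]
\label{prop:stab}
Given $T,M,L>0$, there is a constant $K$ with the following properties. Let
$(u,v)$ solve~\eqref{eq:renorm} on $[0,t_1]\subset[0,T]$, with $\norm{\X}_T\le M$
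and $\sup_{t\le t_1}\norm{u(t)}_{-\sigma}\le L$. Then
\begin{equation}
\label{eq:bound}
\norm{w(t)}_\sigma\le Kt^{-\sigma}\qquad\text{for $0<t\le t_1$}\;.
\end{equation}
If $(u',v')$ is a second such solution, with the same initial condition and with
data $\X'$ coming from a possibly different $\eps$ and $\varrho$, then
\begin{equation}
\label{eq:lip}
\norm{u(t)-u'(t)}_{-\sigma}+\norm{v(t)-v'(t)}_{1/8}\le K\norm{\X-\X'}_T
\qquad\text{for $0\le t\le t_1$}\;.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau\in(0,1]$, to be chosen at the end. Implicit constants may depend on $T$
and $M$, but not on $\tau$ or $L$. Put $\lambda_t=\sqrt{t\wedge\tau}$ and
\[
N_0(t)=\sup_{0\le s\le t}\norm{w(s)}_{-\sigma}\;,\qquad
N(t)=\sup_{0<s\le t}\Bigl\{\norm{w(s)}_{-\sigma}+\lambda_s^{2\sigma}\norm{w(s)}_\sigma
+\lambda_s^{3\sigma}\norm{R(s)}_{2\kappa}\Bigr\}\;.
\]
Since $1+2\kappa+\sigma\le3\sigma$, Lemma~\ref{lem:smooth} shows that $N$ is finite
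and continuous on $(0,t_1]$. Let $g(t)$ be $1$ plus the sum of the spatial norms at
time $t$ of the fields in~\eqref{eq:data2}, where $B$ contributes
$\norm{B(t,\cdot)}_{L^p_T\cC^{-\kappa}}$. Then $\norm{g}_{L^p}\lesssim1$.

We need two integrals. Set $t_0=t-\lambda_t^2=(t-\tau)\vee0$, and let
$p'=2/(2-\kappa)$ be the exponent conjugate to $p$. For $0\le\alpha,\beta<2-\kappa$,
\begin{equation}
\label{eq:integrals}
\Bigl(\int_0^t\lambda_s^{-\beta p'}\dd s\Bigr)^{1/p'}\lesssim\lambda_t^{-\beta}\;,
\qquad
\int_{t_0}^t(t-s)^{-\alpha/2}\lambda_s^{-\beta}g(s)\dd s
\lesssim\lambda_t^{2-\kappa-\alpha-\beta}\;.
\end{equation}
The first bound follows from $\lambda_s^2\ge\lambda_t^2s/t$, and it also bounds
$\int_0^t\lambda_s^{-\beta}\dd s$. The second follows from $\lambda_s^2\ge s-t_0$
and H\"older's inequality. Note that $\beta=3\sigma$ is allowed. In Steps~1--3 we
write $\lambda=\lambda_t$ and $N=N(t)$.

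\smallskip\noindent
\emph{Step 1: the right-hand side.} By interpolation and the first bound
in~\eqref{eq:integrals},
\[
\norm{w(t)}_\infty+\norm{\tilde v(t)}_\infty\lesssim\lambda^{-\sigma}(1+N)\;,\qquad
\norm{w(t)}_\sigma+\norm{\tilde v(t)}_\sigma+\norm{b(t)}_{1/8}
\lesssim\lambda^{-2\sigma}(1+N)\;.
\]
Hence $\norm{\widetilde F(y,v)}_\infty\lesssim\lambda^{-3\sigma}(1+N)^3$.
By~\eqref{eq:algebra}, every monomial $P'$ of degree at most $2$ satisfies
$\norm{P'(w,\tilde v)}_\sigma\lesssim\lambda^{-3\sigma}(1+N)^2$. As
$\sigma>\frac12+\kappa$, we may multiply it by $ZP(X,V)$ using~\eqref{eq:product}.
All remaining products in~\eqref{eq:f}, and the product $bH$, have one factor in
$\cC^{-\kappa}$ and one in $\cC^{2\kappa}$. The time integral in~\eqref{eq:f} is
bounded by H\"older's inequality and the first bound in~\eqref{eq:integrals}.
Altogether,
\begin{equation}
\label{eq:rhs}
\norm{bH(t)}_{-\kappa}\lesssim\lambda^{-2\sigma}g(t)(1+N)\;,\qquad
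\norm{f(t)}_{-\sigma}\lesssim\lambda^{-3\sigma}g(t)(1+N)^3\;.
\end{equation}

\smallskip\noindent
\emph{Step 2: time increments of $b$.} Let $0<s<t$. By~\eqref{eq:w}
and~\eqref{eq:rhs}, we have
$\norm{\partial_tw(r)}_{\sigma-2}\lesssim\lambda_s^{-3\sigma}g(r)(1+N)^3$ for
$r\in[s,t]$, so that
\[
\norm{w(t)-w(s)}_{\sigma-2}\lesssim(t-s)^{3/4}\lambda_s^{-3\sigma}(1+N)^3\;.
\]
We interpolate, with weights $\frac16$ and $\frac56$, between this and the bound in
$\cC^\sigma$. This controls the increment of $w$ in
$\cC^{\sigma-1/3}\subset\cC^{1/8}$, with a factor $(t-s)^{1/8}$. The increment of
$\cQ w$ is controlled by $\partial_t\cQ w=wA_1+A_2\cQ w$, and those of $X$, $V$ and
$\psi$ by~\eqref{eq:data1}. Thus
\begin{equation}
\label{eq:incr}
\norm{b(t)-b(s)}_{1/8}\lesssim(t-s)^{1/8}\lambda_s^{-3\sigma}(1+N)^3\;.
\end{equation}

\smallskip\noindent
\emph{Step 3: Duhamel's formula from time $t_0$.} We have $w(t)=w_1+w_2$, where
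\[
w_1=S(\lambda^2)w(t_0)+\int_{t_0}^tS(t-s)f(s)\dd s\;,\qquad
w_2=\int_{t_0}^tS(t-s)\nabla\cdot(bH)(s)\dd s\;.
\]
By~\eqref{eq:heat}, \eqref{eq:integrals} and~\eqref{eq:rhs},
\begin{align}
\label{eq:w1}
\lambda^{\alpha+\sigma}\norm{w_1}_\alpha&\lesssim
N_0(t_0)+\lambda^{2-3\sigma-\kappa}(1+N)^3
&&\text{for $\alpha\in\{-\sigma,\sigma,1+2\kappa\}$}\;,\\
\nonumber
\lambda^{\alpha+\sigma}\norm{w_2}_\alpha&\lesssim\lambda^{1-\sigma-2\kappa}(1+N)
&&\text{for $\alpha\in\{-\sigma,\sigma\}$}\;.
\end{align}
Since $\cL Y=\nabla\cdot H+h$ and $\nabla h=0$, we also have
$\nabla Y(t)=\nabla S(\lambda^2)Y(t_0)+\int_{t_0}^t\cK_{t-s}H(s)\dd s$. Therefore
\begin{equation}
\label{eq:R}
R(t)=\nabla w_1-b(t)\nabla S(\lambda^2)Y(t_0)
+\int_{t_0}^t\bigl[\cK_{t-s}\bigl(b(s)H(s)\bigr)-b(t)\cK_{t-s}H(s)\bigr]\dd s\;.
\end{equation}
We bound the three terms in $\cC^{2\kappa}$. The first is covered by~\eqref{eq:w1},
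because $\lambda^{3\sigma}\le\lambda^{1+2\kappa+\sigma}$. The second is
$O(\lambda^{-2\sigma-3\kappa}(1+N))$ by~\eqref{eq:heat}. In the third, we write
$b(s)=b(t)+[b(s)-b(t)]$. We apply Lemma~\ref{lem:comm} to the first part, and
\eqref{eq:product}, \eqref{eq:heat} and~\eqref{eq:incr} to the second. As
$-1-\frac32\kappa+\frac18\ge-\frac{19}{20}$, the integrand is bounded by a constant
times $(t-s)^{-19/20}\lambda_s^{-3\sigma}g(s)(1+N)^3$. By~\eqref{eq:integrals}, the
integral is $O(\lambda^{1/10-\kappa-3\sigma}(1+N)^3)$.

After multiplication by the weights in $N$, every term except $N_0(t_0)$ carries a
power of $\lambda$ that is at least $\kappa$. Taking the supremum over earlier
times, we find constants $K_0,K_1$, independent of $\tau$, such that
\begin{equation}
\label{eq:N}
N(t)\le K_0N_0(t_0)+K_1\lambda_t^\kappa\bigl(1+N(t)\bigr)^3\;.
\end{equation}

\smallskip\noindent
\emph{Step 4: differences.} Define $\bar N_0$ and $\bar N$ in the same way from
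$w-w'$ and $R-R'$, and put $\delta=\norm{\X-\X'}_T$. The quantities $b$, $bH$ and
$f$ are sums of terms that are multilinear in $w$, $R$ and the components of $\X$,
each with at most one factor from~\eqref{eq:data2}. The last two terms
of~\eqref{eq:R} are bilinear in $b$ and $(Y,H)$. The constants $C_1,C_2$ appear
nowhere. We subtract the two versions of~\eqref{eq:w} and of~\eqref{eq:R}, and
change one factor at a time. Steps~1--3 then apply unchanged, with one factor $1+N$
or one norm of the data replaced by $\bar N+\delta$. Enlarging $K_0$ and $K_1$, we
get
\begin{equation}
\label{eq:Nbar}
\bar N(t)\le K_0\bar N_0(t_0)
+K_1\lambda_t^\kappa\bigl(1+N(t)+N'(t)\bigr)^3\bigl(\bar N(t)+\delta\bigr)\;.
\end{equation}

\smallskip\noindent
\emph{Step 5: conclusion.} By~\eqref{eq:ansatz}, $N_0(t_1)\le L'$ for some $L'$
depending only on $L$ and $M$. Put $K_2=K_0L'+1$, and choose $\tau$ so that
$K_1\tau^{\kappa/2}(1+2K_2)^3\le\frac12$. By~\eqref{eq:N}, $N(t)<K_2$ for small $t$,
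and $N(t)=K_2$ is impossible. By continuity, $N<K_2$ on $(0,t_1]$, which
proves~\eqref{eq:bound}. The same holds for $N'$, so~\eqref{eq:Nbar} gives
$\bar N(t)\le2K_0\bar N_0(t_0)+\delta$. Now $\bar N_0(0)\lesssim\delta$ and
$\bar N_0(t)\le\bar N_0(0)\vee\bar N(t)$. After at most $1+T/\tau$ iterations, we
obtain $\bar N(t_1)\le K\delta$. In view of~\eqref{eq:ansatz}, and since
$\lambda_s^{-2\sigma}$ is integrable, this implies~\eqref{eq:lip}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Convergence of the renormalised data}
\label{sec_renorm}

In this section, \emph{convergence} always means convergence as $\eps\to0$ to a
limit that does not depend on $\varrho$. Our goal is the following.

\begin{prop}
\label{prop:data}
For every $T$, the data $\X^\eps$ converge in probability for the norm
$\norm{\cdot}_T$.
\end{prop}

\subsection{Fourier representation}

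Frequencies are denoted by $\zeta=(\omega,k)$ or $\vartheta=(\nu,l)$. They belong to
$\Lambda=\R\times2\pi\Z^3$, which carries the product $\mathrm{d}\zeta$ of
$\mathrm{d}\omega/2\pi$ and counting measure. Put $\br{k}=1+\abs{k}$ and
$\br{\zeta}=1+\abs{\omega}^{1/2}+\abs{k}$. With $D=3$ on $2\pi\Z^3$ and $D=5$ on
$\Lambda$, we have
\begin{equation}
\label{eq:conv}
\br{\cdot}^{-\alpha}*\br{\cdot}^{-\beta}\lesssim\br{\cdot}^{D-\alpha-\beta}
\qquad\text{if $\alpha,\beta<D<\alpha+\beta$}\;.
\end{equation}
Indeed, by symmetry it suffices to integrate
$\br{\vartheta}^{-\alpha}\br{\zeta-\vartheta}^{-\beta}$ over
$\br{\vartheta}\le\br{\zeta-\vartheta}$. There
$\br{\zeta-\vartheta}\gtrsim\br{\zeta}\vee\br{\vartheta}$, and balls of radius
$r\ge1$ have measure $O(r^D)$. We also note that
$\int\br{\zeta}^{-\alpha}\dd\omega\lesssim\br{k}^{2-\alpha}$ for $\alpha>2$.

Let $I_j(\phi)$, for $\phi\in L^2(\Lambda^j)$, be the multiple Wiener--It\^o
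integrals with respect to the Fourier transform of white noise. We use the
following facts~\cite{Major,Nualart}.
\begin{itemize}
\item Integrals of different orders are orthogonal. The integral $I_j(\phi)$ depends
only on the symmetrisation of $\phi$, and $\E\abs{I_j(\phi)}^2\le j!\norm{\phi}_{L^2}^2$,
with equality for symmetric $\phi$.
\item (Product formula.) $I_i(\phi)I_j(\phi')$ is a sum over all ways of pairing some
arguments of $\phi$ with arguments of $\phi'$. In each term, every pair is set to
$(-\vartheta,\vartheta)$ and integrated over $\vartheta$, and the Wiener--It\^o
integral is taken in the other arguments. The term without pairs is the Wick product
$I_i(\phi)\diamond I_j(\phi')=I_{i+j}(\phi\otimes\phi')$.
\item (Hypercontractivity.) On sums of integrals of bounded order, the
$L^q(\Omega)$-norms with $2\le q<\infty$ are all equivalent.
\end{itemize}

The symbol of $G$ is $\widehat G(\zeta)=(\ii\omega+1+\abs{k}^2)^{-1}=O(\br{\zeta}^{-2})$.
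Mollification multiplies the noise by
$\theta_\eps(\zeta)=\widehat\varrho(\eps^2\omega,\eps k)$, which is replaced by
$1_{\{k_3=0\}}\widehat\varrho(\eps^2\omega,\eps k_1,\eps k_2)$ if $d=2$. In both cases
$\theta_\eps$ decays rapidly for fixed $\eps$, is bounded uniformly in $\eps$, and
converges pointwise. For a multiplier $m(\zeta_1,\dots,\zeta_j)$ we write
\[
[m]_j(t,x)=I_j\Bigl(\e^{\ii(\omega t+k\cdot x)}\,m\prod_{i=1}^j
\theta_\eps(\zeta_i)\widehat G(\zeta_i)\Bigr)\;,
\qquad (\omega,k)=\zeta=\zeta_1+\dots+\zeta_j\;.
\]
With $m_H(k)=-\ii k\abs{k}^{-2}1_{\{k\ne0\}}$ and $m_Y(\zeta)=\ii k\widehat G(\zeta)$,
both of which are $O(\br{k}^{-1})$, we have
\[
Z=[1]_1\;,\quad Z_j=[1]_j\;,\quad H=[m_H(k)]_2\;,\quad
\nabla Y=[m_Y(\zeta)]_2\;,\quad\nabla X=[m_Y(\zeta)]_3\;.
\]
In a product of such fields, each pair is integrated against the measure
$\mu_\eps=\abs{\theta_\eps\widehat G}^2\dd\zeta$, which is dominated by a multiple of
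$\mu=\br{\zeta}^{-4}\dd\zeta$. By~\eqref{eq:conv},
\begin{equation}
\label{eq:mu}
\mu^{*j}\lesssim\br{\zeta}^{j-5}\dd\zeta\quad(j=1,2,3)\;,\qquad
\mu^{*j}(\R\times\{k\})\lesssim\br{k}^{j-3}\quad(j=1,2)\;.
\end{equation}
All integrals against $\mu_\eps$ or $\mu_\eps^{*2}$ below are bounded by taking
absolute values and replacing $\mu_\eps$ by $\mu$. Hence each of them also converges,
by dominated convergence.

Every field we consider is a sum over $j\le7$ of terms
$x\mapsto I_j(\e^{\ii k\cdot x}\phi_j)$. It is thus stationary in $x$, and it may
depend on one or two time parameters in $[0,T]$.

\begin{definition}
Such a field $A=A^\eps$ \emph{has order $\alpha$} if, for every $\beta<\alpha$, it is
bounded in $L^2(\Omega,\cH^\beta)$ uniformly in $\eps$ and the time parameters, and
it converges in this space for every value of the time parameters.
\end{definition}

\begin{lemma}
\label{lem:order}
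\begin{enumerate}
\item[\textup{(a)}] Replacing $L^2(\Omega,\cH^\beta)$ by $L^q(\Omega,\cC^\beta)$, for
any $q\in[2,\infty)$, gives an equivalent definition.
\item[\textup{(b)}] Suppose that $m=m^\eps$ converges pointwise and that
$\abs{m^\eps}\le\bar m$. Suppose also that, for every $\delta>0$ and uniformly in the
time parameters,
$\int_{k_1+\dots+k_j=k}\bar m^2\dd\mu^{\otimes j}\lesssim\br{k}^{-3-2\alpha+\delta}$.
Then $[m]_j$ has order $\alpha$.
\item[\textup{(c)}] Let $(A,\alpha)$ be $(Z,-\frac12)$ or $(H,0)$, and let $A'$ have
order $\beta\in\{0,-\frac12\}$. Then $A\diamond A'$ has order $\alpha+\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By stationarity,
$\E\abs{\Delta_jA(x)}^2\lesssim2^{-2j\beta}\E\norm{A}^2_{\cH^\beta}$. Bernstein's
inequality $\norm{\Delta_jA}_\infty\lesssim2^{3j/q}\norm{\Delta_jA}_{L^q}$ and
hypercontractivity give
$\E\norm{\Delta_jA}^q_\infty\lesssim2^{j(3-\beta q)}(\E\norm{A}^2_{\cH^\beta})^{q/2}$.
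Summing over $j$, we get
$\E\norm{A}^q_{\beta-\delta}\lesssim(\E\norm{A}^2_{\cH^\beta})^{q/2}$ for $q>3/\delta$,
and hence for all $q$. We apply this to $A^\eps$ and to $A^\eps-A^{\eps'}$. The
converse follows from $\cC^\beta\subset\cH^{\beta-\delta}$.

(b) The integral bounds the second moment of the $k$-th Fourier coefficient, up to a
constant. We multiply by $\br{k}^{2\beta}$, sum over $k$, and use dominated convergence.

(c) Restricting a symmetric kernel to total spatial frequency $l$ gives the kernel of
the $l$-th Fourier coefficient. These restrictions have disjoint supports, so
\[
\E\bigl\lvert\widehat{A\diamond A'}(k)\bigr\rvert^2\lesssim
\sum_l\E\abs{\widehat A(k-l)}^2\,\E\abs{\widehat{A'}(l)}^2\;.
\]
Take $\alpha'<\alpha$ and $\beta'<\beta$ with $\alpha'+\beta'>-\frac32$. By~\eqref{eq:conv},
$\sum_k\br{k}^{2\alpha'+2\beta'}\br{k-l}^{-3-2\alpha'}\lesssim\br{l}^{2\beta'}$, whence
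\[
\E\norm{A\diamond A'}^2_{\cH^{\alpha'+\beta'}}\lesssim
\sup_k\bigl(\br{k}^{3+2\alpha'}\E\abs{\widehat A(k)}^2\bigr)\,\E\norm{A'}^2_{\cH^{\beta'}}\;.
\]
By~\eqref{eq:mu}, $\E\abs{\widehat A(k)}^2\lesssim\br{k}^{-3-2\alpha}$, and each
$\widehat A(k)$ converges in $L^2(\Omega)$. The supremum is therefore bounded, and it
tends to $0$ when $A$ is replaced by $A^\eps-A^{\eps'}$. The claim follows by
bilinearity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:data}}

By Lemma~\ref{lem:order}(a) and dominated convergence, a field of order $\alpha$
converges in $L^p(\Omega,L^p_T\cC^\beta)$ for $\beta<\alpha$, and similarly with two time
parameters. So for the fields in~\eqref{eq:data2} we only have to determine orders.

\medskip\noindent
\emph{Step 1: fields in a single chaos.} Let $A=[m(\zeta)]_j$, where $j\le3$ and $m$
converges pointwise. Assume that $\abs{m}\lesssim\br{\zeta}^{-\alpha-j/2}$ with
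$\alpha>-\frac32$. By~\eqref{eq:mu}, the integral in Lemma~\ref{lem:order}(b) is at most
a constant times $\int\br{\zeta}^{-5-2\alpha}\dd\omega\lesssim\br{k}^{-3-2\alpha}$, so $A$
has order $\alpha$. Thus $Z$, $Z_2$, $X$ and $Y$ have orders $-\frac12$, $-1$, $\frac12$
and $1$, and consequently $H$ and $h$ have order $0$.

Since $\abs{\e^{\ii\omega t}-\e^{\ii\omega s}}\lesssim\abs{t-s}^\theta\br{\zeta}^{2\theta}$
for $\theta\in(0,1]$, the field $\abs{t-s}^{-\theta}(A(t)-A(s))$ has order
$\alpha-2\theta$, provided this exceeds $-\frac32$. Next,
$\cQ A(t)-\cQ A(s)=\int\chi(r)A(r)\dd r$ for a function $\chi$ with
$\norm{\chi}_{L^2}^2\lesssim\abs{t-s}$. By Plancherel's identity,
\[
\int\abs{\widehat\chi(-\omega)}^2\br{\zeta}^{-5-2\alpha}\dd\omega
\lesssim\abs{t-s}\br{k}^{-5-2\alpha}\;,
\]
so $\abs{t-s}^{-1/2}(\cQ A(t)-\cQ A(s))$ has order $\alpha+1$. In particular, $V$ has
order $\frac12$.

For continuous $A$ and $0<\theta'<\theta-2/q$, the Garsia--Rodemich--Rumsey
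inequality~\cite{GRR} gives
\[
\norm{A}^q_{C^{\theta'}_TE}\lesssim\norm{A(0)}_E^q
+\int_0^T\!\!\int_0^T\frac{\norm{A(t)-A(s)}_E^q}{\abs{t-s}^{\theta q}}\dd s\dd t\;.
\]
We apply it to $A^\eps-A^{\eps'}$ with $q$ large, take expectations, and use dominated
convergence. We choose $\theta=\kappa/4$ for $Z$ and $Y$, $\theta=\frac16$ for $X$, and
$\theta=\frac12$ for $V$ and $\cQ X$. This proves convergence of all fields
in~\eqref{eq:data1}.

\medskip\noindent
\emph{Step 2: the products $ZP(X,V)$.} By Lemma~\ref{lem:order}(a)
and~\eqref{eq:algebra}, polynomials in $X$ and $V$ have order $\frac12$. Put
$\cD A=ZA-Z\diamond A$. By the product formula, $\cD A(t,x)$ is the Malliavin derivative
of $A(t,x)$ in the direction of the kernel of $Z(t,x)$. It therefore obeys the chain
rule~\cite[Sect.~1.2]{Nualart}, and
\begin{equation}
\label{eq:ZP}
ZP(X,V)=Z\diamond P(X,V)+\partial_XP(X,V)\,\cD X+\nabla_VP(X,V)\cdot\cD V\;.
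\end{equation}
The first term has order $-\frac12$ by Lemma~\ref{lem:order}(c). Next,
$\cD X=3[M_0(\zeta)]_2$, where
\[
M_0(\zeta)=\int\widehat G(\zeta+\vartheta)\,\mu_\eps(\mathrm{d}\vartheta)
=O(\br{\zeta}^{-1})
\]
by~\eqref{eq:conv}. So $\cD X$ has order $0$ by Step~1, and so does the second term,
by~\eqref{eq:product}. Finally, $V=[q_t(\omega)]_1$ with
$q_t(\omega)=\int_0^tQ(r)\e^{-\ii\omega r}\dd r=O((1+\abs{\omega})^{-1})$, and
\begin{equation}
\label{eq:q}
\int\abs{q_t(\nu)}\br{\vartheta}^{-4}\dd\nu\lesssim\br{l}^{-7/2}\;.
\end{equation}
Hence the constant $\cD V=\int q_t(\nu)\,\mu_\eps(\mathrm{d}\vartheta)$ is bounded and
converges. It follows that $ZP(X,V)$ has order $-\frac12$.

\medskip\noindent
\emph{Step 3: the field $B_V$.} The product formula gives
$B_V=H\diamond\nabla V+2[M_V(k)]_1$, where
\[
M_V(k)=\int\bigl(m_H(k-l)\cdot\ii l\bigr)\,q_t(\nu)\,\mu_\eps(\mathrm{d}\vartheta)\;,
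\qquad
\abs{M_V(k)}\lesssim\sum_l\br{k-l}^{-1}\br{l}^{-5/2}\lesssim1
\]
by~\eqref{eq:q} and~\eqref{eq:conv}. Both terms have order $-\frac12$, by
Lemma~\ref{lem:order}(c) and Step~1.

\medskip\noindent
\emph{Step 4: the fields $B_Y$ and $B_X$.} For $j=2,3$, the product formula gives
\begin{equation}
\label{eq:HY}
H\cdot[m_Y]_j=H\diamond[m_Y]_j+2j\,[M_1]_j+j(j-1)\,[M_2]_{j-2}\;,
\end{equation}
where
\[
M_1=\int m_H(k_1-l)\cdot m_Y(\zeta'+\vartheta)\,\mu_\eps(\mathrm{d}\vartheta)\;,\qquad
M_2(\zeta)=\int m_H(-l)\cdot m_Y(\zeta+\vartheta)\,\mu_\eps^{*2}(\mathrm{d}\vartheta)\;.
\]
Here $\zeta'=(\omega',k')=\zeta_2+\dots+\zeta_j$, and $[M_2]_0$ means $M_2(0)$. The Wick
product in~\eqref{eq:HY} has order $1-j/2$ by Lemma~\ref{lem:order}(c).
By~\eqref{eq:mu}, the Cauchy--Schwarz inequality and~\eqref{eq:conv},
\[
\abs{M_1}\lesssim\sum_l\br{k_1-l}^{-1}\br{k'+l}^{-1}\br{l}^{-2}
\lesssim\br{k_1}^{-1/2}\br{k'}^{-1/2}\;.
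\]
The integral in Lemma~\ref{lem:order}(b) is then bounded by a constant times
\[
\sum_{k_1+k'=k}\br{k_1}^{-3}\br{k'}^{j-5}\lesssim\br{k}^{j-5+\delta}\;,
\]
so $[M_1]_j$ has order $1-j/2$ as well.

Only $M_2$ can diverge. Put $c_\eps=C_2(\eps)+2M_2(0)$. The last term of~\eqref{eq:HY},
together with the counterterm in~\eqref{eq:B}, equals
\[
c_\eps\quad\text{in $B_Y$}\;,\qquad\qquad
6\,[M_2(\zeta)-M_2(0)]_1+3c_\eps Z\quad\text{in $B_X$}\;.
\]
We claim that $c_\eps$ converges. Note that
$m_H(-l)\cdot m_Y(\vartheta)=-\widehat G(\vartheta)1_{\{l\ne0\}}$. If $d=3$,
then~\eqref{eq:constants} reads $C_2=2\int\widehat G\dd\mu_\eps^{*2}$. Thus
$c_\eps=2\int_{l=0}\widehat G\dd\mu_\eps^{*2}$, which is dominated by
$\int(1+\abs{\nu})^{-5/2}\dd\nu$. If $d=2$, then $c_\eps=2M_2(0)$ is dominated by the sum
of $\br{l_1+l_2}^{-2}\br{l_1}^{-2}\br{l_2}^{-2}$ over $l_1,l_2\in2\pi\Z^2$. This sum is
finite by Young's inequality, since $\br{l}^{-2}\in\ell^{3/2}(2\pi\Z^2)$.

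It remains to bound $M_2(\zeta)-M_2(0)$. We have
$\abs{\nabla_lm_Y(\vartheta)}\lesssim\br{l}^{-2}$ and
$\abs{\partial_\nu m_Y(\vartheta)}\lesssim\br{l}^{-3}$. Hence
$\abs{m_Y(\zeta+\vartheta)-m_Y(\vartheta)}\lesssim\br{\zeta}\br{l}^{-2}$ when
$\abs{l}\ge2\br{\zeta}$. By~\eqref{eq:mu},
\[
\abs{M_2(\zeta)-M_2(0)}\lesssim
\sum_{\abs{l}\ge2\br{\zeta}}\br{\zeta}\br{l}^{-4}
+\sum_{\abs{l}<2\br{\zeta}}\br{l}^{-2}\bigl(\br{k+l}^{-1}+\br{l}^{-1}\bigr)
\lesssim1+\log\br{\zeta}\;.
\]
By Step~1, $[M_2(\zeta)-M_2(0)]_1$ has order $-\frac12-\delta$ for every small
$\delta>0$, and thus order $-\frac12$. We conclude that $B_Y$ has order $0$ and $B_X$ has
order $-\frac12$.

\medskip\noindent
\emph{Step 5: the field $B$.} Replacing $\nabla Y(t)$ by $\nabla Y(s)$ multiplies
$m_Y(\zeta)$ by the phase $\e^{\ii\omega(s-t)}$. This does not affect the bounds on the
first two terms of~\eqref{eq:HY}, so $B-\E B$ has order $0$. The third term is
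\[
\E B(t,s)=-2\int_{l\ne0}\e^{\ii\nu(s-t)}\widehat G(\vartheta)\,
\mu_\eps^{*2}(\mathrm{d}\vartheta)\;.
\]
As a function of $s-t$, this is the Fourier transform of a function of $\nu$ that
converges pointwise and is dominated by
$\sum_l\br{\vartheta}^{-5}\lesssim(1+\abs{\nu})^{-1}\in L^{p'}(\R)$. By the
Hausdorff--Young inequality, it converges in $L^p(\R)$. Hence $\E B$ converges in
$L^p([0,T]^2)$, which completes the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main results}
\label{sec_proof}

Theorem~\ref{thm:fhn} is the case $n=1$, $F=u-u^3+v$ of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first argue pathwise. Let $(u_j,v_j)$ be a sequence of maximal solutions
of~\eqref{eq:renorm} whose data $\X_j$ converge to some $\X$ in $\norm{\cdot}_T$ for
every $T$. Put $m_j(t)=\sup_{s\le t}\norm{u_j(s)}_\eta$ before the explosion time, and
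$m_j(t)=\infty$ from then on. If $m_j$ stayed bounded up to a finite explosion time,
then~\eqref{eq:bound} would keep $\norm{u_j(t)}_\infty$ bounded near that time,
contradicting Lemma~\ref{lem:smooth}. So $m_j$ is a continuous nondecreasing function
with values in $[0,\infty]$. In particular, $T^\eps_L<T^\eps_*$.

Fix $T$ and $L>\norm{u_0}_\eta$, and put $\delta_{ij}=K\norm{\X_i-\X_j}_T$, with $K$ as
in Proposition~\ref{prop:stab}. Until $m_i\vee m_j$ reaches $L$, the bound~\eqref{eq:lip}
gives $\abs{m_i-m_j}\le\delta_{ij}$. Afterwards, both functions are at least
$L-\delta_{ij}$. Thus $m_j\wedge L$ converges uniformly on $[0,T]$. As $T$ and $L$ are
arbitrary, $m_j$ converges to a continuous function $m$ with values in $[0,\infty]$, and
$m(0)=\norm{u_0}_\eta$. Let $T_*=\inf\{t:m(t)=\infty\}>0$.

If $t<T_*$, then $m_j(t)\le m(t)+1$ for large $j$. By~\eqref{eq:lip}, $(u_j,v_j)$
converges in $\cC^\eta\times\cC^{1/8}$, uniformly on $[0,t]$. Its limit $(u,v)$ satisfies
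$\sup_{s\le t}\norm{u(s)}_\eta=m(t)$. By continuity of $m$, we have $T_L<T_*$ and
$T_L\uparrow T_*$. Moreover, for large $j$, the time $T_L$ associated with $u_j$ is at most
$T_{L+1}$. Indeed, either $T_{L+1}=L+1$, or $m_j(T_{L+1})\to m(T_{L+1})\ge L+1$. So the
event in Definition~\ref{def:conv} holds for all large $j$. By interlacing two sequences,
we see that $(T_*,u,v)$ depends only on $\X$.

Now let $\X$ be the limit given by Proposition~\ref{prop:data}, which does not depend on
$\varrho$. Every sequence $\eps_j\to0$ has a subsequence along which, almost surely,
$\X^{\eps_j}\to\X$ for every $T$. Along it, the argument above applies almost surely, and
always produces the same limit. This proves local convergence in probability, to a limit
that does not depend on $\varrho$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Proof of Lemma~\ref{lem:smooth}}
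\label{app_smooth}

Here constants may depend on $\eps$ and on the realisation of the noise. We have
$\norm{S(t)u_0}_\infty\lesssim t^{-\sigma/2}$. On a ball for the norm
$\sup_{t\le T}t^{\sigma/2}\norm{u(t)}_\infty$, the function
$v=\e^{tA_2}v_0+\cQ u$ is bounded. The expression for $\cL u$ given by~\eqref{eq:renorm}
is then $O(t^{-3\sigma/2})$ in $L^\infty$, with a Lipschitz constant of the same order.
Since $3\sigma<2$, its Duhamel integral is $O(t^{1-3\sigma/2})$ in $L^\infty$. Hence the
Duhamel map is a contraction on a suitable ball, with constant $O(T^{1-\sigma})$, when $T$
is small. Restarting from bounded initial conditions yields the maximal solution. It can
be continued as long as $u$, and therefore $v$, stays bounded.

By~\eqref{eq:heat}, the Duhamel integral is $O(t^{1-(3\sigma+\alpha)/2})$ in $\cC^\alpha$
for $0<\alpha<2$. This gives the bound on $\norm{u(t)}_\alpha$, and continuity in
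$\cC^\alpha$ follows by interpolation. Finally, $u(t)-S(t)u_0\to0$ in $L^\infty$ as
$t\downarrow0$, and $\norm{S(t)u_0}_{-\sigma}\to\norm{u_0}_{-\sigma}$ because $S(t)$ is a
contraction on $L^\infty$ and each block $\Delta_jS(t)u_0$ converges uniformly.\qed

\section{Proof of Lemma~\ref{lem:comm}}
\label{app_comm}

Put $\alpha=\frac18$, $\rho=\sqrt r$ and $J=\cK_r(bH)-b\,\cK_rH$, and assume
$\norm{b}_\alpha=\norm{H}_{-\kappa}=1$. We regard $b$ and $H$ as periodic functions on
$\R^3$. Then $\cK_r$ is convolution with $\Psi_r=\e^{-r}\rho^{-5}\Psi(\cdot/\rho)$, for a
fixed matrix-valued Schwartz function $\Psi$. For given $x$,
\[
J(x)=\int_{\R^3}\Phi(x')H(x')\dd x'\;,\qquad
\Phi(x')=\Psi_r(x-x')\bigl(b(x')-b(x)\bigr)\;.
\]
We have
\begin{equation}
\label{eq:Phi}
\norm{\Phi}_{L^1}\lesssim\rho^{\alpha-2}\;,\qquad
\norm{\Phi(\cdot+e)-\Phi}_{L^1}\lesssim\rho^{-2}\abs{e}^\alpha\quad\text{for $e\in\R^3$}\;.
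\end{equation}
The first bound is immediate, and it implies the second when $\abs{e}\ge\rho$. When
$\abs{e}\le\rho$, the increment of $b$ contributes $\rho^{-2}\abs{e}^\alpha$ and the
increment of $\Psi_r$ contributes $\abs{e}\rho^{\alpha-3}\le\rho^{-2}\abs{e}^\alpha$.

For $j\ge0$, we can write $\Delta_jH=\varphi_j*\Delta_jH$, where
$\varphi_j=2^{3j}\varphi(2^j\cdot)$ and $\varphi$ is an even Schwartz function with
integral $0$. By~\eqref{eq:Phi},
$\norm{\varphi_j*\Phi}_{L^1}\lesssim\rho^{-2}(\rho\wedge2^{-j})^\alpha$. For $j=-1$ we use
the first bound in~\eqref{eq:Phi} directly. As $\norm{\Delta_jH}_\infty\le2^{j\kappa}$,
\[
\norm{J}_\infty\lesssim\rho^{-2}\sum_{j\ge-1}2^{j\kappa}(\rho\wedge2^{-j})^\alpha
\lesssim\rho^{-2-\kappa+\alpha}\;.
\]
On the other hand, bounding the two terms of $J$ separately
by~\eqref{eq:product}--\eqref{eq:heat} gives
$\norm{J}_\alpha\lesssim\rho^{-2-\kappa-\alpha}$. Interpolation yields
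$\norm{J}_{2\kappa}\lesssim\rho^{-2+\alpha-5\kappa}$, and $\alpha-5\kappa\ge\frac1{10}$
by~\eqref{eq:param}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\small
\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin.
\emph{Fourier analysis and nonlinear partial differential equations}.
Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BK} N.~Berglund and C.~Kuehn.
Regularity structures and renormalisation of FitzHugh--Nagumo SPDEs in three space
dimensions. \emph{Electron. J. Probab.} 21, 2016. arXiv:1504.02953.

\bibitem{BKc} N.~Berglund and C.~Kuehn.
Corrigendum to ``Regularity structures and renormalisation of FitzHugh--Nagumo SPDEs in
three space dimensions''. \emph{Electron. J. Probab.} 24, 2019. arXiv:1805.02890.

\bibitem{CC} R.~Catellier and K.~Chouk.
Paracontrolled distributions and the 3-dimensional stochastic quantization equation.
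\emph{Ann. Probab.} 46:2621--2679, 2018.

\bibitem{DPD} G.~Da Prato and A.~Debussche.
Strong solutions to the stochastic quantization equations.
\emph{Ann. Probab.} 31:1900--1916, 2003.

\bibitem{FitzHugh} R.~FitzHugh.
Impulses and physiological states in theoretical models of nerve membrane.
\emph{Biophys. J.} 1:445--466, 1961.

\bibitem{FG} M.~Furlan and M.~Gubinelli.
Weak universality for a class of 3d stochastic reaction-diffusion models.
\emph{Probab. Theory Related Fields} 173, 2019. arXiv:1708.03118.

\bibitem{GRR} A.~M.~Garsia, E.~Rodemich and H.~Rumsey.
A real variable lemma and the continuity of paths of some Gaussian processes.
\emph{Indiana Univ. Math. J.} 20:565--578, 1970.

\bibitem{Gubinelli} M.~Gubinelli.
Controlling rough paths. \emph{J. Funct. Anal.} 216:86--140, 2004.

\bibitem{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski.
Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} 3:e6, 2015.

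\bibitem{Hairer} M.~Hairer.
A theory of regularity structures. \emph{Invent. Math.} 198:269--504, 2014.

\bibitem{HL} M.~Hairer and C.~Labb\'e.
A simple construction of the continuum parabolic Anderson model on $\R^2$.
\emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{JP} A.~Jagannath and N.~Perkowski.
A simple construction of the dynamical $\Phi^4_3$ model.
\emph{Trans. Amer. Math. Soc.} 376, 2023. arXiv:2108.13335.

\bibitem{Kupiainen} A.~Kupiainen.
Renormalization group and stochastic PDEs.
\emph{Ann. Henri Poincar\'e} 17:497--535, 2016.

\bibitem{Major} P.~Major.
\emph{Multiple Wiener--It\^o integrals}. Lecture Notes in Math. 849, Springer,
2nd edition, 2014.

\bibitem{MvZ} T.~Matsuda and W.~van Zuijlen.
Anderson Hamiltonians with singular potentials. arXiv:2211.01199, 2022.

\bibitem{MWX} J.-C.~Mourrat, H.~Weber and W.~Xu.
Construction of $\Phi^4_3$ diagrams for pedestrians. arXiv:1610.08897, 2016.

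\bibitem{MO} A.~Mouzard and E.~M.~Ouhabaz.
A simple construction of the Anderson operator via its quadratic form in dimensions two
and three. arXiv:2309.02821, 2023.

\bibitem{Nagumo} J.~Nagumo, S.~Arimoto and S.~Yoshizawa.
An active pulse transmission line simulating nerve axon.
\emph{Proc. IRE} 50:2061--2070, 1962.

\bibitem{Nualart} D.~Nualart.
\emph{The Malliavin calculus and related topics}. Springer, 2nd edition, 2006.

\bibitem{OW} F.~Otto and H.~Weber.
Quasilinear SPDEs via rough paths. \emph{Arch. Ration. Mech. Anal.} 232:873--950, 2019.

\end{thebibliography}
}

\end{document}
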